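\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\tri}[1]{\mathsf{tr}(#1)}
\newcommand{\pt}[1]{\mathsf{pt}(#1)}
\newcommand{\ppt}[1]{\mathsf{ppt}(#1)}

\begin{document}
\title{On Numbers of Pseudo-Triangulations in a Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many pseudo-triangulations a triangulation of $N$ points can contain. The maximum is $\Theta(\lambda^N)$, where $\lambda=3.4830\ldots$ is given by a quadratic recurrence. The previous bounds were $\Omega(3.30^N)$ and $O^*(6.54^N)$.

For pointed pseudo-triangulations we prove the bounds $\Omega(2.487^N)$ and $O(2.726^N)$, in place of $\Omega(2.41^N)$ and $O(5.45^N)$. It follows that a set of $N$ points has at most $3.484^N$ pseudo-triangulations, and at most $2.726^N$ pointed ones, per triangulation.
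\end{abstract}

\section{Introduction}

A \emph{plane graph} on a finite point set consists of non-crossing segments between the points. A vertex is \emph{pointed} if its edges fit in an angle smaller than $\pi$. A \emph{pseudo-triangulation} is a plane graph that tiles the convex hull with \emph{pseudo-triangles}, that is, simple polygons having three convex vertices. It is \emph{pointed} if all of its vertices are. See~\cite{RSS} for a survey. Throughout, no three points are collinear.

Since Ajtai et al.~\cite{ACNS} showed that $N$ points carry only exponentially many plane graphs, much work has gone into the bases of the exponentials for particular classes. A common method multiplies the number of triangulations, now known to be $O((300/11)^N)$~\cite{GSS}, by the number of graphs of the class that fit in one triangulation. We study this second factor for pseudo-triangulations.

Randall et al.~\cite{RRSS} proved that a point set has at most $3^N$ times as many pointed pseudo-triangulations as triangulations. This was later quoted~\cite{AHHHKV} as saying that a single triangulation contains $O(3^N)$ pseudo-triangulations, pointed or not. Ben-Ner, Schulz and Sheffer~\cite{BSS} noticed that this does not follow. They refuted the claim for general pseudo-triangulations, left it open for pointed ones, and proved the bounds in Table~\ref{tab}.\footnote{The notation $O^*$ hides polynomial factors. All logarithms are natural.} We know of no later improvement of those bounds.

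\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \multicolumn{2}{c|}{\textbf{Lower bound}} & \multicolumn{2}{c|}{\textbf{Upper bound}}\\
\textbf{Graph class} & \cite{BSS} & new & new & \cite{BSS}\\
\hline\hline
Pseudo-triangulations & $\Omega(3.30^N)$ & $\Omega(\lambda^N)$ & $O(\lambda^N)$ & $O^*(6.54^N)$\\
\hline
Pointed pseudo-triangulations & $\Omega(2.41^N)$ & $\Omega(2.487^N)$ & $O(2.726^N)$ & $O(5.45^N)$\\
\hline
\end{tabular}
\caption{The largest number of graphs in one triangulation. Here $\lambda=3.4830\ldots$\label{tab}}
\end{table}

In Section~\ref{sec:first} we confirm the $3^N$ claim for pointed pseudo-triangulations and give a construction for both lower bounds. In Section~\ref{sec:pointed} we lower $3^N$ to $2.726^N$. In Sections~\ref{sec:all} and~\ref{sec:load} we prove our main result: for general pseudo-triangulations the construction is asymptotically optimal. We do not determine the growth rate in the pointed case. Section~\ref{sec:set} draws the consequences for point sets.

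\medskip
\noindent\textbf{Notation.}
The set $S$ has $N$ points, of which $h$ are on the convex hull and $n=N-h$ are interior, and $T$ is a triangulation of $S$. We write $\pt{T}$ and $\ppt{T}$ for the numbers of pseudo-triangulations and pointed pseudo-triangulations of $S$ whose edges all belong to $T$. The unrestricted numbers are $\pt{S}$ and $\ppt{S}$, and $\tri{S}$ is the number of triangulations. Their maxima over $|S|=N$ are $\pt{N}$, $\ppt{N}$ and $\tri{N}$.

\section{Known facts and first bounds}\label{sec:first}

We rely on the following edge count.

\begin{lemma}[\cite{OSSS,RSS}]\label{le:count}
A plane graph on $S$ with $j$ pointed interior vertices has at least $j$ fewer edges than a triangulation of $S$. It has exactly $j$ fewer if and only if it is a pseudo-triangulation.
\end{lemma}

A \emph{fan} of a non-pointed vertex $v$ is an inclusion-minimal set of edges whose deletion makes $v$ pointed. The next description is familiar from planar Gale diagrams.

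\begin{lemma}\label{le:fans}
The edges around $v$ split into $2k+1\ge3$ nonempty blocks of consecutive edges, such that the fans of $v$ are the unions of $k$ consecutive blocks.
\end{lemma}
\begin{proof}
Mark the edge directions and their opposites on a circle. Maximal runs of edge directions, which are the blocks, alternate with maximal runs of opposites. A half-turn exchanges the two kinds, so the number of blocks is odd. It exceeds one because $v$ is not pointed. A deletion makes $v$ pointed exactly when it empties a half-plane at $v$. Every such half-plane contains $k$ consecutive blocks, and any $k$ consecutive blocks are the only edges in some half-plane.
\end{proof}

As in~\cite{SSW}, an edge is \emph{separable at $v$} if it is a fan of $v$ by itself. The \emph{type} $s(v)$ of an interior vertex of $T$ is the number of edges separable at it. If $s(v)\ge1$, then $v$ has exactly three fans and they partition its edges. By Lemma~\ref{le:count}, no edge of $T$ is separable at both ends.

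Our first bound uses the standard search tree for hitting sets.

\begin{theorem}
For each set $W$ of interior points, $T$ contains at most $3^{|W|}$ pseudo-triangulations whose set of pointed interior vertices is $W$. Hence $\ppt{T}\le3^n$ and $\pt{T}\le4^n$. For $h\ge n+2$ these bounds are best possible.
\end{theorem}
\begin{proof}
Let $P$ be such a pseudo-triangulation. Start from $G=T$ and delete the $|W|$ edges of $T\setminus P$ one at a time. While $G\ne P$, some $v\in W$ is not pointed in $G$, by Lemma~\ref{le:count}. By Carath\'eodory's theorem, three edges at $v$ already prevent it from being pointed. Choose such a triple by a rule depending only on $G$ and $W$, and delete one of its edges that is not in $P$. This encodes $P$ by a word in $\{1,2,3\}^{|W|}$. For equality, triangulate a convex $h$-gon and put a vertex of degree 3 in $n$ of its triangles.
\end{proof}

We turn to the lower bounds. For $\sigma\in\{2,3\}$ define
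\[ t_0=a_0=1,\qquad t_{k+1}=\sigma t_k^2+a_k^2,\qquad a_{k+1}=a_kt_k,\qquad p_k=a_k/t_k. \]
Then $p_{k+1}\le p_k/\sigma$ and $\sigma t_{k+1}=(\sigma t_k)^2(1+p_k^2/\sigma)$. So $\lambda_\sigma=\lim_k(\sigma t_k)^{2^{-k}}$ exists, and
\begin{equation}\label{eq:w}
\sigma t_k=\lambda_\sigma^{2^k}e^{-w_k},\qquad\text{where}\quad
w_k=\sum_{j\ge k}2^{k-j-1}\log(1+p_j^2/\sigma)\le p_k^2/\sigma .
\end{equation}
For $\sigma=2$ we have $t_k=1,3,19,731,1071971,\ldots$ and $\lambda_2=2.4872\ldots$. For $\sigma=3$ we have $t_k=1,4,49,7219,\ldots$ and $\lambda:=\lambda_3=3.4830\ldots$.

\begin{theorem}\label{th:lower}
For every $N\ge3$, some triangulation of $N$ points has $\ppt{T}=\Omega(\lambda_2^N)$ and $\pt{T}=\Omega(\lambda^N)$. For every fixed $h$ there are arbitrarily large triangulations with $\pt{T}\ge(1-o(1))\lambda^n(\lambda/3)^{h-2}$.
\end{theorem}
\begin{proof}
We embed a binary tree in a triangle with base $ab$ and apex $o$. Place the root $r$ inside and join it to $a,b,o$. Then embed the two subtrees recursively in the triangles with apex $o$ and bases $ar$ and $rb$. The open cone at $r$ spanned by $r-a$ and $r-b$ contains $o$. We place each new point so close to $o$ that it lies in the cones of all earlier points. Then $r$ becomes pointed if we delete $ra$, or $rb$, or all of its other edges.

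Let each interior vertex $r$, with its own base $ab$, select one of $ra,rb,ro$. It may select $ro$ only if each of its later neighbors selects the edge to $r$. For $\sigma=3$ it may also select nothing. Deleting the selected edges makes every selecting vertex pointed. By Lemma~\ref{le:count} the result is a pseudo-triangulation, which is pointed when $\sigma=2$. Different selections give different results.

For the complete tree with $2^k-1$ nodes, induction shows that there are $t_k$ selections. In $a_k$ of them, all interior neighbors of a given endpoint of the base select the edge to that endpoint. Filling each triangle of a triangulated convex $h$-gon in this way proves the second claim, by~\eqref{eq:w}.

For the first claim, join two trees having $t'$ and $t''$ selections by a new root. The new number $t$ satisfies $\sigma t\ge(\sigma t')(\sigma t'')$. Write $n+1=N-2$ as a sum of distinct powers of two, and join the corresponding complete trees. This gives $\sigma t\ge\lambda_\sigma^{n+1}\exp(-\sum_kw_k)$, and the series converges.
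\end{proof}

\section{The number of pointed pseudo-triangulations in a triangulation}\label{sec:pointed}

We refine the search tree with a potential, in the manner of~\cite{FGK}. Let $x=4/9$ and $\kappa=(4/3)^{1/3}$, so that $1.1<\kappa<1.11$. For a plane graph $G$, let $f(G)=\sum_Dx^{|D|}$, summed over the inclusion-minimal edge sets $D$ whose deletion makes all vertices pointed. For each non-pointed vertex $v$,
\begin{equation}\label{eq:branch}
f(G)\le\sum_{H\text{ a fan of }v}x^{|H|}f(G-H).
\end{equation}
By Lemma~\ref{le:fans}, the sum $\sum_Hx^{|H|}$ equals $4/3$ for degree 3 and $2x+x^2=88/81<\kappa$ for degree 4. For larger degrees it is at most $\max\{2x+x^3,\,x+2x^2,\,5x^2\}<1$.

\begin{lemma}\label{le:low}
Suppose that all vertices in the set $U$ of non-pointed vertices of $G$ have degree at most 4. Then $f(G)\le\kappa^{\phi}$, where $\phi=2|U|+c$ and $c$ is the number of components of $G[U]$.
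\end{lemma}
\begin{proof}
We use induction on $|U|$; the case $U=\emptyset$ is clear. Each branch below deletes edges at one or two chosen vertices and makes them pointed. Any other vertex that becomes pointed has at most three remaining neighbors in $U$, so dropping it from $U$ does not increase $\phi$.

If $v$ is isolated in $G[U]$, apply~\eqref{eq:branch}; here $\phi$ drops by 3. If $v\in U$ has degree 4 and its removal leaves its component in at most two parts, apply~\eqref{eq:branch} again; here $\phi$ drops by at least 1.

Suppose that neither case occurs. Then every vertex of $U$ that is not a cut vertex of $G[U]$ has degree 3. Take a depth-first search tree of a component, a deepest vertex $u$, and its parent $v$.

If $v$ has degree 3, then $D$ contains $uv$, or one other edge at each of $u$ and $v$. These five branches have total weight $x+4x^2<\kappa^3$. Removing $u$ and $v$ lowers $\phi$ by at least 3.

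If $v$ has degree 4, it cuts its component into three or four parts. Its children are pairwise non-adjacent leaves of the tree, so all parts but at most one are single vertices of degree 3. Deleting the edge to such a vertex makes it pointed, which gains a factor $\kappa^{-3}=3/4$. With three parts, removing $v$ leaves $\phi$ unchanged, and~\eqref{eq:branch} gives
\[ f(G)/\kappa^\phi\le\max\{2x+\tfrac9{16}x^2,\ \tfrac74x+x^2\}=1. \]
With four parts, $\phi$ rises by 1, and
\[ f(G)/\kappa^\phi\le\kappa\max\{\tfrac74x+\tfrac9{16}x^2,\ \tfrac32x+\tfrac34x^2\}=\tfrac89\kappa<1. \qedhere \]
\end{proof}

\begin{theorem}\label{th:pointed}
Every triangulation $T$ of $N$ points satisfies $\ppt{T}\le(81/4)^{N/3}<2.726^N$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:count}, $x^n\ppt{T}\le f(T)$. Apply~\eqref{eq:branch} repeatedly at non-pointed vertices of degree at least 5. This gives $f(T)\le f(G)$ for some $G\subseteq T$ as in Lemma~\ref{le:low}.

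Each component of $G[U]$ has at least three neighbors outside $U$, since a non-pointed vertex lies inside the convex hull of its neighbors. Contract the components. Euler's formula for bipartite planar graphs gives $3c\le2(c+N-|U|)$, that is, $\phi\le2N$. Thus $\ppt{T}\le(\kappa^2/x)^N=(81/4)^{N/3}$.
\end{proof}

\section{The number of all pseudo-triangulations in a triangulation}\label{sec:all}

The following bound matches Theorem~\ref{th:lower}, including its constant factor.

\begin{theorem}\label{th:main}
Every triangulation $T$ satisfies $\pt{T}\le\lambda^n(\lambda/3)^{h-2}$.
\end{theorem}

We will assign a number $y(v)$ to each interior vertex and prove that $\pt{T}\le\prod_vy(v)$. Parts of $T$ that resemble the construction are treated exactly. Elsewhere there is room for estimates.

From now on $\sigma=3$, and types and fans refer to $T$ unless we say otherwise. Put $\mu=\lambda/3$ and $\beta=9/\lambda$. Equation~\eqref{eq:w} with $t_3=7219$ and $a_3=196$ gives $3.4829<\lambda<3.4831$. Hence
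\[ \beta\mu=3,\qquad \beta\mu^2=\lambda,\qquad \log\mu>0.1492,\qquad \beta>2.5839. \]

\noindent\textbf{Peeling.}
As long as some vertex of type at least 2 has degree 3 in the current triangulation, remove it. We call it \emph{peeled}, and its three edges at that moment are its \emph{supports}. Let $T'$ be the final triangulation. Its interior vertices are the \emph{core} vertices.

At its other end, a support lies in the convex angle between two other edges, so it is not separable there. Thus the edges separable at a vertex survive as long as the vertex does. A core vertex has type at most 2. If it has type 2, its degree in $T'$ is at least 4, and we say that it \emph{owns} the face between its two separable edges. This is a face of both $T$ and $T'$, and it has no other owner.

For a peeled vertex $u$, put $y(u)=3+\prod_z1/y(z)$, where $z$ runs over the neighbors of $u$ peeled before it. Let $F$ be a face at any stage of the peeling, with $m$ peeled vertices inside. Define $w(F)$ and $p(F)$ by
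\[ \prod_{u\text{ inside }F}y(u)=\mu\lambda^me^{-w(F)},\qquad
p(F)=\max_{c\text{ a corner of }F}\ \prod_{u\text{ inside }F,\ uc\in T}\frac1{y(u)}. \]
If $m=0$ we call $F$ \emph{empty}; then $w(F)=\log\mu$ and $p(F)=1$. The next proof uses an invariant convex set, a method applied to bilinear recurrences by Rote~\cite{Rote}.

\begin{lemma}\label{le:peel}
If $F$ is not empty, then $p(F)\le1/3$ and $w(F)\ge0.163\,p(F)^2$.
\end{lemma}
\begin{proof}
The last vertex peeled from $F$ is adjacent to all three corners, which gives the first claim. For the second, put
\[ \xi(F)=e^{-w(F)}(1,p(F)),\quad x_k=e^{-w_k},\quad b_k=x_k(1,p_k),\quad
(x,z)*(x',z')=(xx'+\tfrac13zz',\ \tfrac13zx'). \]
Then $b_{k+1}=b_k*b_k$, and empty faces have $\xi=b_0$. Peeling $u$ merges an empty face with two faces $F_1,F_2$, say with $p(F_1)\ge p(F_2)$. We have $y(u)\le3+p(F_1)p(F_2)$ and $y(u)p(F)\le p(F_1)$. So $\xi(F)\le\xi(F_1)*\xi(F_2)$ in both coordinates.

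Let $\mathcal K$ be the set of nonnegative vectors dominated by a convex combination of the $b_k$. We claim that $\mathcal K$ is closed under $*$. By bilinearity it suffices to treat $b_i*b_j$. We may assume $i<j$, since then $b_j*b_i\le b_i*b_j$. By~\eqref{eq:w},
\[ w_i-w_{i+1}=\tfrac12\bigl(\log(1+p_i^2/3)-w_{i+1}\bigr)\ge\tfrac12\bigl(\log\tfrac43-\tfrac1{27}\bigr)p_i^2\ge p_i^2/8. \]
Since $0.86<x_i<x_j<1$, the number $\tau=(x_j-x_i)/(3-x_i)$ lies in $[0,0.07]$. The vectors $b_i*b_j$ and $\tau b_i+(1-\tau)b_{i+1}$ have the same second coordinate. The first coordinate of the former is at most $x_i(1+p_i^2/9)$. That of the latter is at least $x_i(1+0.93\,p_i^2/8)$, which is larger. This proves the claim, so $\xi(F)\in\mathcal K$.

Each $b_k$ lies in the ellipse $x^2+z^2/3\le1$, because $x_k^2(1+p_k^2/3)=x_{k+1}$. Hence so does $\xi(F)$, and $w(F)\ge\frac12\log(1+p(F)^2/3)\ge0.163\,p(F)^2$.
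\end{proof}

Let $vu$ be an edge of $T$ at a core vertex $v$. It is \emph{outgoing} if it is separable at $v$. It is \emph{incoming} if it is separable at $u$ or $u$ is peeled. Otherwise it is \emph{free}. These cases exclude one another. An incoming edge is \emph{heavy} if $s(u)=1$ and \emph{light} if $s(u)\ge2$.

Every fan of $v$ with at least two edges contains a free edge. Indeed, it has no outgoing edge, by minimality. If all its edges in $T'$ were incoming, deleting them from $T'$ would make both $v$ and their other ends pointed, contrary to Lemma~\ref{le:count}.

An unowned face $F$ of $T'$ gives each core corner $v$ the \emph{share}
\[ \theta(v,F)=\begin{cases}0.42&\text{if one edge of $F$ at $v$ is outgoing and the other is free,}\\
0.16&\text{if both edges of $F$ at $v$ are incoming,}\\ 0.29&\text{otherwise.}\end{cases} \]
If two corners get $0.42$, the edge between them is free, and the third corner gets at most $0.16$. So the shares of a face add up to at most 1. For a core vertex define
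\[ y(v)=\exp\Bigl(\sum_F\theta(v,F)w(F)\Bigr)\cdot\begin{cases}3&\text{if }s(v)=2,\\ \beta&\text{if }s(v)\le1.\end{cases} \]
If there are $n'$ core vertices, then $T'$ has $2n'+h-2$ faces. Write $3=\beta\mu$ and count this factor $\mu$ with the owned face. We obtain
\begin{equation}\label{eq:prod}
\prod_vy(v)\le\beta^{n'}\mu^{2n'+h-2}\lambda^{n-n'}=\lambda^n\mu^{h-2}.
\end{equation}

\medskip
\noindent\textbf{Pieces.}
Let $P\subseteq T$ be a pseudo-triangulation. Rote et al.~\cite{RWWX} matched the edges of $T\setminus P$ with the pointed interior vertices of $P$. We need a finer description.

Each face $\Delta$ of $P$ is triangulated by $T$. Ears occur only at convex vertices, so at most one triangle in $\Delta$ is bounded by three diagonals. We call it \emph{central}. For each vertex $v$ that is reflex in $\Delta$, choose a fan $H_v\subseteq T\setminus P$. If $\Delta$ has a central triangle, choose $H_v$ with as few edges outside that triangle as possible. An edge $uv$ is \emph{shared} if it lies in both $H_u$ and $H_v$.

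The shared edges split the pointed interior vertices into connected components. The union $\gamma$ of the chosen fans of a component $V(\gamma)$ is a \emph{piece}. Pieces are edge-disjoint, and $|\gamma|\ge|V(\gamma)|$ by Lemma~\ref{le:count}. Also $|T\setminus P|=\sum_\gamma|V(\gamma)|$. So the pieces partition $T\setminus P$, and $|\gamma|=|V(\gamma)|$. In particular, $V(\gamma)$ is exactly the set of interior vertices made pointed by deleting $\gamma$.

By Lemma~\ref{le:count} for $T'$, a piece has at least as many edges in $T'$ as it has core vertices. It also contains a support of each of its peeled vertices. Therefore
\begin{equation}\label{eq:supp}
\text{$\gamma$ has exactly one support of each peeled vertex in $V(\gamma)$, and no other supports.}
\end{equation}

The edges of $\gamma$ form a subtree of the dual tree of one face of $P$. The triangles next to them therefore form a simple polygon with $|\gamma|+3$ vertices, whose diagonals are the edges of $\gamma$. The vertices of $V(\gamma)$ are reflex in it, so the other three are convex. At most one edge of $\gamma$ is unshared, since the shared edges connect $V(\gamma)$. For $|\gamma|\ge2$ there are two cases.
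\begin{itemize}
\item The polygon has two ears. Every diagonal at its third convex vertex is unshared, so there is exactly one. We call this diagonal the \emph{stem}, its reflex end the \emph{root}, and $\gamma$ a \emph{strip}. The other edges form a tree on $V(\gamma)$, and the fan of the root has at least two edges.
\item The polygon has three ears, and so contains the central triangle $C$. We call $\gamma$ a \emph{tripod}. As a graph on $V(\gamma)$ it is connected, with $C$ as its only cycle. An unshared edge must lie on $C$. By~\eqref{eq:supp}, no corner of $C$ is peeled.
\end{itemize}
Consider all pieces with at least two edges that arise from any $P$. For each of them fix one choice of fans that produces it.

\begin{lemma}\label{le:unique}
A tripod is determined by $C$ and the sets $H_u\setminus C$ at the three corners of $C$. A strip is determined by its root $v$ and the fan $H_v$.
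\end{lemma}
\begin{proof}
Walk from $C$, or from the stem, toward an ear. Suppose we enter a triangle $abc$ through $ab$. All later edges of $\gamma$ are shared, so $ac\in\gamma$ exactly when $ac\in H_a$. (Take $H_a=\emptyset$ if $a$ is convex.) In that case $bc\notin\gamma$, and $H_c$ is the unique fan of $c$ that contains $ca$ but not the adjacent edge $cb$. The same holds with $a$ and $b$ exchanged. So the walk is determined.

It remains to show that $H_v$ determines the stem. Suppose two strips have the same root $v$ and fan $H_v$, but stems $e\ne e'$. Take the triangles at $v$ between $e$ and $e'$, those of the first strip beyond $e'$, and those of the second strip beyond $e$. Glue them abstractly into a polygon with $m$ triangles and $m+2$ vertices. Apart from the two tips, each vertex has the same angle as a reflex vertex of one of the strips. So the angle sum exceeds $m\pi$, which is impossible.
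\end{proof}

Strips have weight 1. We next give roots and weights to tripods. Call a core vertex \emph{thin} if it has type 2, degree 4 in $T'$, and exactly one free edge. Call a corner $u$ of $C$ \emph{full} if $H_u$ contains both edges of $C$ at $u$. At least two corners are full, and no edge of $C$ is separable at a full corner. So one of the following rules applies.
\begin{enumerate}[(i)]
\item If $C$ has no separable edge, take two copies of weight $1/2$, rooted at two full corners.
\item If $C$ has one separable edge, root the tripod at the opposite corner, with weight 1.
\item If a corner owns $C$, the other two are full. If neither of them is thin, root a copy of weight $1/2$ at each. If just one is thin, root the tripod at the other, with weight 1. If both are thin, root it at the owner, with weight 1, and call it \emph{exceptional}.
\end{enumerate}

\noindent\textbf{Trading pieces for masses.}
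Write $\alpha_\gamma$ for the weight of $\gamma$. Given positive \emph{masses} $m_v$ on the interior vertices, let
\[ Z=\sum_{\mathcal F}\ \prod_{\gamma\in\mathcal F}\alpha_\gamma\prod_{v\text{ not covered by }\mathcal F}m_v, \]
where $\mathcal F$ runs over families of rooted pieces with disjoint sets $V(\gamma)$. This is a polymer partition function in the sense of~\cite{GK}. In $P$, a vertex outside these pieces is either non-pointed or has a single separable edge as its piece. Hence $\pt{T}\le Z$ for the masses $m_v=1+s(v)$.

\begin{lemma}\label{le:trade}
Let $\mathcal B$ be a set of rooted pieces, and let $m'$ be masses such that, for all $v$,
\[ m'_v-m_v\ge\sum_{\gamma\in\mathcal B\text{ with root }v}\alpha_\gamma\prod_{u\in V(\gamma)\setminus\{v\}}\frac2{m_u+m'_u}. \]
Then discarding $\mathcal B$ and replacing $m$ by $m'$ does not decrease $Z$.
\end{lemma}
\begin{proof}
Let $m(t)=(1-t)m+tm'$. For $\gamma\in\mathcal B$ with root $v$, put $M_\gamma(t)=\prod_{u\in V(\gamma)\setminus\{v\}}m_u(t)$ and $I_\gamma=\int_0^1M_\gamma(t)\,dt$. Lower the weight of $\gamma$ at speed $\alpha_\gamma M_\gamma(t)/I_\gamma$, so that it vanishes at $t=1$.

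Let $Z_X$ be the sum $Z$ at time $t$ with the vertices of $X$, and all pieces meeting them, left out. Then $M_\gamma Z_{V(\gamma)}\le Z_{\{v\}}$, and so
\[ \frac{dZ}{dt}\ge\sum_vZ_{\{v\}}\Bigl(m'_v-m_v-\sum_{\gamma\in\mathcal B\text{ with root }v}\alpha_\gamma/I_\gamma\Bigr). \]
The functions $m_u(t)$ are nondecreasing, so Chebyshev's integral inequality gives $I_\gamma\ge\prod_u(m_u+m'_u)/2$. Thus $dZ/dt\ge0$.
\end{proof}

A piece with a core root $v$ is \emph{simple} if it is a strip and $H_v$ has exactly one free edge. Otherwise it is \emph{complex}. Its \emph{load} is its weight times the product of the following \emph{rates} over its vertices $u\ne v$.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $u$ peeled & core, $s(u)=2$ & $s(u)=1$ & $s(u)=0$\\
\hline\hline
simple, $s(v)=1$ & $1/y(u)$ & $1/3$ & $1/2$ & $1$\\
simple, $s(v)\ne1$ & $1/y(u)$ & $1/3$ & $5/12$ & $1$\\
complex & $1/y(u)$ & $1/3$ & $2/5$ & $4/9$\\
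\hline
\end{tabular}
\end{center}
Let $A(v)$ and $B(v)$ be the total loads of the simple and of the complex pieces with root $v$. The next lemma is proved in Section~\ref{sec:load}.

\begin{lemma}\label{le:load}
Every core vertex satisfies $1+s(v)+A(v)+B(v)\le y(v)$. Moreover, $y(v)-B(v)\ge2.42$ if $s(v)=1$, and $y(v)-B(v)/2\ge9/4$ if $s(v)=0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Start from $m_v=1+s(v)$. We discard all pieces by Lemma~\ref{le:trade}, in four rounds.

First, treat the peeled vertices one at a time, in peeling order. A vertex of type 3 is not a root, and its mass is already $y(u)=4$. A peeled vertex $u$ of type 2 is the root of at most one piece, by Lemma~\ref{le:unique}. By~\eqref{eq:supp}, this piece contains all neighbors peeled before $u$. So we may discard it and raise $m_u$ from 3 to $y(u)$.

Second, discard the simple pieces with roots of type 1, and raise the masses of all vertices of type 1 to $y(v)-B(v)$. These masses now exceed $12/5$.

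Third, do the same for the core vertices of types 0 and 2.

Fourth, discard the complex pieces and raise all core masses to $y(v)$. In this round the average mass $y(v)-B(v)/2$ is at least $3$ for type 2, at least $(2.42+\beta)/2>5/2$ for type 1, and at least $9/4$ for type 0.

In each of the last three rounds, the rate of $u$ is at least $2/(m_u+m'_u)$. By Lemma~\ref{le:load}, each mass grows by at least the discarded load. So Lemma~\ref{le:trade} applies. At the end $Z=\prod_vy(v)$, and~\eqref{eq:prod} completes the proof.
\end{proof}

\section{An upper bound for the load of a vertex}\label{sec:load}

It remains to prove Lemma~\ref{le:load}. Let $H$ be a fan with at least two edges at a core vertex $v$. Write $A(H)$ and $B(H)$ for the contributions to $A(v)$ and $B(v)$ of the non-exceptional pieces with $H_v=H$. An \emph{inner face} of $H$ is a face of $T$ between two consecutive edges of $H$.

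\begin{lemma}\label{le:fanload}
Suppose $H$ has $j$ edges in $T'$, of which $r$ are free. Let $\omega$ be the product of $1/y(u)$ over the peeled $u$ with $vu\in H$.
\begin{enumerate}[(a)]
\item We have $B(H)\le\frac89(\frac25)^{j-1}\omega$ and $A(H)+B(H)\le(\frac49)^{j-1}\omega$, where $\frac49$ is replaced by $\frac12$ if $s(v)=1$. Both bounds also hold with $|H|$ in place of $j$ and $1$ in place of $\omega$. If $r\ge2$, then $A(H)=0$.
\item If $|H|=2$ and $r=1$, then $A(H)$ is at most the rate of the end of the incoming edge. Also $B(H)\le1/9$, and $B(H)=0$ unless the inner face is owned.
\item If $|H|=3$ and no two consecutive edges of $H$ are free, then $B(H)\le0.08$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ends of the incoming edges of $H$ belong to every piece containing $H$; for peeled ends this is~\eqref{eq:supp}. In particular, a stem is free. Let $\Pi$ be the product of the complex rates of these ends. By Lemma~\ref{le:unique}, $A(H)$ is at most the same product formed with simple rates.

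Consider a complex piece. Every shared edge outside $C$ leads, away from the root, to a subtree. This subtree contains a leaf of $\gamma$. A leaf has type at least 1, so the subtree contributes a factor at most $2/5$. If the edge is a free edge of $H$, its end is not a leaf, and the factor is at most $\delta=\frac49\cdot\frac25$. So for $r\ge2$ the strip with fan $H$ has load at most $\delta^{r-1}\Pi$.

For tripods, fix $C$ and a corner $u\ne v$. By our choice of fans, $H_u\setminus C$ is a minimal set whose deletion makes $u$ pointed in $T-C$. So either $\emptyset$ is the only possibility, or $H_u\setminus C$ is a fan of $u$ in $T-C$. In the latter case it contains one of the two edges next to the gap left by $C$, since $H_u$ meets $C$. By Lemma~\ref{le:fans} there are at most $k+1$ such fans, each with at least $k$ edges, for some $k\ge1$. As $(k+1)(2/5)^k<1$, the subtrees at $u$ contribute at most 1 when summed over all possibilities.

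Under rules (i) and (ii), both edges of $C$ at $v$ are free. The weight times the rates of the other two corners is at most $\max\{\frac12(\frac49)^2,\delta\}=\delta$. Under rule (iii), one edge is free and the other leads to the owner. The weight times the rate of the end of the free edge is at most $1/3$.

Let $\nu\le r-1$ be the number of inner faces between two free edges. Let $q$ be the number of owned inner faces next to a free edge of $H$. Lemma~\ref{le:unique} now gives
\[ B(H)\le\Pi\,q/3\quad\text{if }r=1,\qquad B(H)\le\delta^{r-1}\Pi\,(1+\nu+q/3)\quad\text{if }r\ge2. \]
The $q$ owners are distinct, so $\Pi\le(\frac13)^q(\frac25)^{j-r-q}\omega$, and likewise with simple rates.

For $r\ge2$, part (a) follows from $(r+q/3)(5/6)^q\le r$ and $r(4/9)^{r-1}\le8/9$. For $r=1$, it follows from $q\le2$ and $(1+q/3)3^{-q}\le(4/9)^q$. The versions with $|H|$ hold since $\omega\le3^{j-|H|}$. Part (b) is immediate. In (c), the bound is $2/27$ if $r=1$ and $4\delta/9<0.08$ if $r=2$.
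\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:load}]
\textbf{Type 2.}
Let $H$ be the fan of $v$ that is not a single edge, with $j\ge2$ and $r$ as above. Let $F_0,\dots,F_j$ be the faces of $T'$ around $v$, in order, omitting the one that $v$ owns. Such a face can be owned only by the end of a light edge, and each vertex owns at most one face. So at least two of them are unowned. Also $\omega\le\prod_ip(F_i)$.

By Lemma~\ref{le:peel}, every face has $w\ge0.149\,p^2$. Moreover $y(v)-3\ge3\sum\theta w$. Suppose that $A(v)+B(v)\le K\prod p(F)$, with the product over $g\ge2$ unowned faces with shares $\theta_1,\dots,\theta_g$. By the arithmetic-geometric mean inequality, it suffices that $K\le0.447\,g\,(\theta_1\cdots\theta_g)^{1/g}$. This allows the following values.
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|}
\hline
shares at least & $.16,.16$ & $.42,.16$ & $.29,.29$ & $.42,.29,.29$ & $.42,.42,.29$\\
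\hline
$K$ up to & $0.143$ & $0.231$ & $0.259$ & $0.439$ & $0.497$\\
\hline
\end{tabular}
\end{center}

Suppose first that $v$ is the root of an exceptional tripod, with thin corners $c,c'$. This tripod is unique by Lemma~\ref{le:unique}, and it contains all peeled neighbors of $c$ and $c'$. The faces $F_0$ and $F_j$ lie across $vc$ and $vc'$. Each has an edge separable at $v$ and an edge separable at $c$ or $c'$, so both are unowned. The load of the tripod is at most $p(F_0)p(F_j)/9$.

In this situation $r\ge2$. To see this, delete the vertex $v$ and the edge $cc'$ from $T'$. The result has $j$ fewer edges than a triangulation of its vertex set. In it, $c$, $c'$ and the ends of the $j-r$ incoming edges of $T'$ are pointed. Lemma~\ref{le:count} gives $j-r+2\le j$.

We now go through the cases.
\begin{itemize}
\item Let $j\ge3$, with an exceptional tripod. Use $F_0,F_j$ and $K=\frac89(\frac25)^2+\frac19<0.259$.
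\item Let $j\ge4$, without one. Use any two unowned faces and $K=(4/9)^3<0.143$.
\item Let $j=3$, without one. Take $K=(4/9)^2<0.231$. If some share is $0.16$, the free edge is at an end of $H\cap T'$, and another share is $0.42$. Otherwise two shares are at least $0.29$.
\item Let $j=r=2$. The shares are $0.42,0.29,0.42$, and the total load is at most $p(F_0)p(F_2)(\frac{16}{45}p(F_1)+\frac19)$. If $F_1$ is empty, use all three faces and $K=7/15$. Otherwise use $F_0,F_2$ and $K=0.23$.
\item Let $j=2$ and $r=1$. Then $v$ is thin, so it is the root of no tripod. If its incoming edge in $T'$ is heavy, use all three faces and $K=5/12$.

If that edge is light, there are unowned faces $F,F'$ with shares $0.42,0.29$, and $A(v)\le p(F)p(F')/3$. It suffices that
\[ \log\bigl(1+p(F)p(F')/9\bigr)\le0.42\,w(F)+0.29\,w(F'). \]
If both faces are empty, this follows from $\log(10/9)<0.1054<0.71\cdot0.1492$. If just one is, it follows from $1/27<0.29\cdot0.1492$. If neither is, it follows from Lemma~\ref{le:peel} and $2\cdot0.163\sqrt{0.42\cdot0.29}>1/9$.
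\end{itemize}

For the other two types, call a face of $T$ \emph{open} if it is an unowned face of $T'$. A face at $v$ can fail to be open only because of a light edge at $v$. An edge to a peeled vertex spoils two faces. An edge to a core vertex spoils at most one, namely the face that this vertex owns. We have $\beta(\mu^{0.29}-1)>0.114$ and $\beta(\mu^{0.42}-1)>0.167$. So $y(v)$ is at least $\beta$ plus a \emph{gain} of $0.114$ or $0.167$ for each open face with share $0.29$ or $0.42$, respectively.

\medskip
\noindent\textbf{Type 1.}
There are two fans with at least two edges. Credit each with the gains of its inner faces and of its \emph{outer} face, which lies between it and the outgoing edge. For $|H|=2$, Lemma~\ref{le:fanload} gives the following bounds.
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
$H$ has & $A+B\le$ & $B\le$ & credit $\ge$ & faces spoiled\\
\hline\hline
two free edges & $16/45$ & $16/45$ & $0.281$ & $0$\\
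a heavy edge & $1/2$ & $0$ & $0.228$ & $0$\\
a light edge, inner face owned & $4/9$ & $1/9$ & $0.114$ & $1$\\
a light edge, otherwise & $1/3$ & $0$ & $0$ & at most $2$\\
\hline
\end{tabular}
\end{center}
In every row, $B(H)$ exceeds the credit by at most $0.08$. The same holds for $|H|=3$: either part (c) applies, or $B(H)\le32/225$ and an inner face gains $0.114$. It holds for $|H|\ge4$ by part (a). Hence $y(v)-B(v)\ge\beta-0.16>2.42$.

In every row, $A(H)+B(H)$ exceeds the credit by at most $1/3$. For $|H|\ge3$ we have $A(H)+B(H)\le1/4$. Since $2+\frac13+\frac14<\beta$, we are done unless both fans have two edges.

In that case $v$ has five faces. Only the face between the two fans can have share $0.16$, and then both outer faces have share $0.42$. So $y(v)\ge\beta+0.114(5-\ell)$ if $\ell$ faces are spoiled. In every row, the load plus $0.114$ per spoiled face is below $0.562$. Finally, $2+2\cdot0.562<\beta+5\cdot0.114$.

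\medskip
\noindent\textbf{Type 0.}
There are $2k+1$ fans, each with at least $\max\{2,k\}$ edges.

We first bound $B(v)/2$. A face between two free edges is open. Give its gain to the two-edge fan that has it as an inner face, if there is one. By minimality it is then inner to no other fan. Otherwise, give half of its gain to each of the at most two three-edge fans to which it is inner. By Lemma~\ref{le:fanload}, $B(H)/2$ minus these gains is at most
\[ 0.064\ \text{ if }|H|=2,\qquad 0.04\ \text{ if }|H|=3,\qquad \tfrac49(\tfrac25)^{|H|-1}\ \text{ if }|H|\ge4. \]
For every $k$, the sum over all fans is at most $0.32$. Hence $y(v)-B(v)/2\ge\beta-0.32>9/4$.

It remains to show that $A(v)+B(v)$ exceeds the gains by at most $1.58<\beta-1$. Part (a) alone gives $4/3$ for $k=1$, and $(2k+1)(4/9)^{k-1}<1.39$ for $k\ge3$. For $k=2$ with at most two fans of two edges, it gives $2\cdot\frac49+3\cdot\frac{16}{81}<1.49$.

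So let $k=2$, with three or five fans of two edges. From the load of each such fan subtract the gain of its inner face. What remains is at most $4/9$, and at most $0.242$ if both edges are free. If two such fans have an incoming edge in common, at most $2/3$ remains for the pair. Indeed, the bound for the pair is
\begin{itemize}
\item $\frac56-0.228$ if the edge is heavy;
\item $\frac49+\frac13-0.114$ if it is light and one of the two inner faces is owned, since the other is then open;
\item $\frac23$ if it is light and neither inner face is owned.
\end{itemize}

With five such fans, $v$ has degree 5. No two consecutive edges are incoming, so $i\le2$ edges are incoming. The total is at most $\frac23i+0.242(5-2i)<1.58$.

With three such fans, they lie on four consecutive edges. If one of the two middle edges is incoming, they contribute at most $\frac23+\frac49$. Otherwise they contribute at most $\frac89+0.242$. The other two fans add at most $32/81$, so the total is below $1.53$.
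\end{proof}

\section{Consequences for point sets}\label{sec:set}

Every pseudo-triangulation extends to a triangulation. Theorems~\ref{th:pointed} and~\ref{th:main} therefore improve the ratios $O^*(2.97^N)$ and $4^N$ of~\cite{BSS}.

\begin{corollary}
Every set $S$ of $N$ points satisfies $\ppt{S}\le2.726^N\,\tri{S}$ and $\pt{S}\le3.484^N\,\tri{S}$.
\end{corollary}

Gabrielsson, Sheffer and Sober\'on~\cite{GSS} proved that $\tri{N}=O((300/11)^N)$. With the ratios of~\cite{BSS} this gives the bases $81$ and $109.1$. Our two theorems give the following.

\begin{corollary}
$\ppt{N}=O(74.34^N)$ and $\pt{N}=O(95^N)$.
\end{corollary}

\noindent\textbf{Remark.}
We conjecture that the construction of Theorem~\ref{th:lower} is also optimal in the pointed case, that is, $\ppt{T}=O(\lambda_2^N)$. The decomposition into pieces and Lemma~\ref{le:trade} still apply there. However, the initial masses drop from $1+s(v)$ to $s(v)$, and the estimates of Section~\ref{sec:load} are then too weak.

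\begin{thebibliography}{99}\small
\bibitem{AHHHKV} O.~Aichholzer, T.~Hackl, C.~Huemer, F.~Hurtado, H.~Krasser, and B.~Vogtenhuber, On the number of plane geometric graphs, \emph{Graphs Combin.} 23 (2007).
\bibitem{ACNS} M.~Ajtai, V.~Chv\'atal, M.~Newborn, and E.~Szemer\'edi, Crossing-free subgraphs, \emph{Ann. Discrete Math.} 12 (1982).
\bibitem{BSS} M.~Ben-Ner, A.~Schulz, and A.~Sheffer, On numbers of pseudo-triangulations, arXiv:1210.7126.
\bibitem{FGK} F.~V.~Fomin, F.~Grandoni, and D.~Kratsch, A measure \& conquer approach for the analysis of exact algorithms, \emph{J. ACM} 56 (2009).
\bibitem{GSS} R.~Gabrielsson, A.~Sheffer, and P.~Sober\'on, Constrained Delaunay charging schemes for plane graphs, arXiv:2612.43708.
\bibitem{GK} C.~Gruber and H.~Kunz, General properties of polymer systems, \emph{Comm. Math. Phys.} 22 (1971).
\bibitem{OSSS} D.~Orden, F.~Santos, B.~Servatius, and H.~Servatius, Combinatorial pseudo-triangulations, arXiv:math/0307370.
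\bibitem{RRSS} D.~Randall, G.~Rote, F.~Santos, and J.~Snoeyink, Counting triangulations and pseudo-triangulations of wheels, \emph{Proc. 13th Canadian Conf. Comput. Geom.} (2001).
\bibitem{Rote} G.~Rote, The maximum number of minimal dominating sets in a tree, \emph{Proc. 30th ACM-SIAM Sympos. Discrete Algorithms} (2019).
\bibitem{RSS} G.~Rote, F.~Santos, and I.~Streinu, Pseudo-triangulations -- a survey, arXiv:math/0612672.
\bibitem{RWWX} G.~Rote, C.~A.~Wang, L.~Wang, and Y.~Xu, On constrained minimum pseudotriangulations, \emph{Lecture Notes in Comput. Sci.} 2697 (2003), 445--454.
\bibitem{SSW} M.~Sharir, A.~Sheffer, and E.~Welzl, On degrees in random triangulations of point sets, \emph{J. Combin. Theory Ser. A} 118 (2011).
\end{thebibliography}
\end{document}
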